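# A short proof of constant regret with two probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskara, Gollapudi, Im, Kollias and Munagala proved that online linear optimization in $d$ dimensions has regret $O(d^2\ln d)$, independent of the horizon, if the learner may compare two actions before each play. We give a self-contained proof of about a dozen lines, for the same algorithm and all of their parameter values. The key step is that a minimum is at most a weighted average. The proof gives the better bound $d^2/\eta$, where $\eta$ is the algorithm's constant parameter. This bound is asymptotically exact for the algorithm, including the leading constant.

## 1. The theorem

### Model and algorithm

Let $W\subseteq[-1,1]^d$ be a nonempty compact set of actions. An adversary fixes loss vectors $\ell_1,\dots,\ell_T\in\mathbb R^d$ in advance. In round $t$ the learner names two actions, its *probes*, and is told which has the smaller loss $\langle\ell_t,\cdot\rangle$. It plays that action, $w_t$, and then sees $\ell_t$. With $L_t=\ell_1+\dots+\ell_t$ and $L_0=0$, the regret is

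$$R_T=\mathbb E\sum_{t=1}^T\langle\ell_t,w_t\rangle-\min_{w\in W}\langle L_T,w\rangle .$$

Write $\varphi(z)=\min_{w\in W}\langle z,w\rangle$. Let $M(z)$ be a minimizer, with ties broken by any fixed measurable rule.

The algorithm **LwC** of [1] has a parameter $\eta>0$. In round $t$ it draws independent vectors $X,Y\in\mathbb R^d$ with density

$$p(x)\propto\exp\!\big(-\tfrac{\eta}{d}\|x\|_1\big)$$

and probes $M(L_{t-1}+X)$ and $M(L_{t-1}+Y)$. The coordinates of $X$ are Laplace variables, with $\mathbb E X_j=0$ and $\mathbb E|X_j|=d/\eta$.

### Previous results

The main theorem of Bhaskara et al. is the following.

> **[1, Theorem 1].** Let $W$ be a polytope or a finite set, and let every $\ell_t$ lie in $[-1,1]^d$. For constant $\eta\in(0,0.4]$, LwC has regret $O(d^2\ln d)$.

Their proof combines differential privacy, a "reverse prophet inequality", and the be-the-leader bound of Kalai and Vempala [4]. It is the only earlier proof of this theorem that I know.

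Di Gregorio, Gupta, Leonardi and Russo [2] gave a streamlined analysis of pairwise probes, based on exponential weights and a variance inequality. It also covers convex losses, noisy answers and limited probe budgets. In the setting above it gives $O(d^2\ln T)$ for convex bodies and $O(d\ln|W|)$ for finite sets. These bounds concern a different algorithm, and neither $T$ nor $|W|$ is bounded in terms of $d$, so they do not imply the theorem.

The paper [1] also has separate theorems on smooth convex losses and on stochastic bandits, which we do not treat. Guan [3] has since improved the bandit bounds.

### What is new

**Theorem 1.** *Let $W\subseteq[-1,1]^d$ be nonempty and compact, and let $0<\eta\le\ln(3/2)$. If $\|\ell_t\|_1\le d$ for all $t$, then for every $T$ the regret of LwC satisfies*

$$R_T\le d^2/\eta .$$

Since $\ln(3/2)>0.4$, and $\|\ell\|_1\le d$ on $[-1,1]^d$, this contains the theorem of [1] and removes its factor $\ln d$. At $\eta=0.4$ the regret is at most $2.5\,d^2$.

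The main contribution is the proof. It is given in full in Section 2 and invokes no outside result. Section 3 compares it with the earlier arguments and credits its ingredients. Sections 4 and 5 give two by-products: the bound is sharp, and the same argument improves the theorem of [1] on incorrect answers.

## 2. Proof of Theorem 1

Fix a round $t$. Denote the losses of the two probes by

$$A=\langle\ell_t,M(L_{t-1}+X)\rangle,\qquad B=\langle\ell_t,M(L_{t-1}+Y)\rangle,$$

and put $r=p(X-\ell_t)/p(X)$. By the triangle inequality, $|\ln r|\le\frac{\eta}{d}\|\ell_t\|_1\le\ln\frac32$, so $\frac12\le r\le\frac32$. A minimum is at most a weighted average, so

$$\min(A,B)\le\big(r-\tfrac12\big)A+\big(\tfrac32-r\big)B. \tag{1}$$

We have $\mathbb E r=\int p(x-\ell_t)\,dx=1$. Also, $B$ is independent of $r$ and has the same mean as $A$. The right side of (1) therefore has mean $\mathbb E[rA]-\frac12\mathbb EA+\frac12\mathbb EB=\mathbb E[rA]$. Shifting the variable of integration by $\ell_t$ gives

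$$\mathbb E\min(A,B)\le\mathbb E[rA]=\int\langle\ell_t,M(L_{t-1}+x)\rangle\,p(x-\ell_t)\,dx=\mathbb E\langle\ell_t,M(L_t+X)\rangle. \tag{2}$$

For $w=M(L_t+X)$, the definition of $\varphi$ gives

$$\langle\ell_t,w\rangle=\langle L_t+X,w\rangle-\langle L_{t-1}+X,w\rangle\le\varphi(L_t+X)-\varphi(L_{t-1}+X). \tag{3}$$

Combine (2) and (3) and sum over $t$. Since $-\varphi(X)\le\|X\|_1$, every $u\in W$ satisfies

$$\mathbb E\sum_{t=1}^T\langle\ell_t,w_t\rangle\le\mathbb E\varphi(L_T+X)-\mathbb E\varphi(X)\le\mathbb E\langle L_T+X,u\rangle+\mathbb E\|X\|_1=\langle L_T,u\rangle+\frac{d^2}{\eta}. \tag{4}$$

This proves the theorem. ∎

## 3. Comparison with earlier proofs

**The idea.** Imagine someone who knows $\ell_t$, keeps the first probe with probability $r-\frac12$, and otherwise takes the second. The noise vector they select has density

$$\big(p(x-\ell_t)-\tfrac12p(x)\big)+\tfrac12p(x)=p(x-\ell_t).$$

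So their action is distributed exactly as if $\ell_t$ had already been added to the running total. The learner takes the better probe and does at least as well. It never needs to compute $r$.

**What has been removed.** The numbering below follows the arXiv version of [1].

| Step in [1] | In Section 2 |
|---|---|
| Lemma 5, the reverse prophet inequality and the crux of the analysis. Both expectations are written as integrals of distribution functions, split at a chosen quantile, and compared by a different estimate on each side. | The pointwise inequality (1), with no distribution functions, threshold or cases. |
| Lemma 4, privacy of the action distribution. The density ratio is bounded, integrated over the normal cones of the polytope, and transferred to the loss distributions. | Only the bound on $r$ remains. The laws of the actions and losses are never formed, and no cones appear. |
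| Lemma 2, the be-the-leader bound, quoted from [4]. | Proved directly by (3) and (4). |
| Corollary 3, which needs the expected maximum of $d$ Laplace variables. | Only the mean absolute value of one coordinate is needed. |

The first two rows are the main simplification. The second also explains why $W$ may be any compact set. The last row accounts for the saved factor $\ln d$.

The argument of [2], even when specialized to a correct probe in every round, has four components:

1. a variance lower bound on the gain from probing;
2. a Bernstein bound on a moment generating function;
3. a relative-entropy bound on a partition function;
4. for convex bodies, a passage from a comparator distribution to a single point.

Section 2 needs none of them, and its bound has no $\ln T$.

**Credit.** The algorithm, and the plan of comparing it with a perturbed leader that sees one step ahead, are from [1]. The bound on the shifted Laplace density and the telescoping in (3) are standard ideas from [4].

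Keeping a sample with probability $r-\frac12$ is a known sampling device. It is the two-thinning rule of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas [5, Section 3], and an instance of the acceptance-complement method of Kronmal and Peterson [6]. The new step here is to apply this rule to the perturbations, as a benchmark that the probe automatically beats.

## 4. The bound is sharp

**Proposition 2.**

(a) *Let $W=\{-1,1\}^d$, let $\ell_t=(1,\dots,1)$ for all $t$, and let $0<\eta\le\ln(3/2)$. Then LwC satisfies*

$$\lim_{T\to\infty}R_T\ge\Big(1-\frac{3}{\sqrt d}\Big)\frac{d^2}{\eta}.$$

(b) *Let $d\ge5$ and $T\ge k:=\lfloor d/5\rfloor$. There is a set $W\subseteq\{0,1\}^d$ on which every two-probe algorithm has $R_T\ge dk/2$ for some loss sequence with $\|\ell_t\|_1\le d$.*

*Proof.* (a) The best action is $(-1,\dots,-1)$. In round $s+1$, each coordinate of a probe equals $+1$ independently with probability

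$$q_s=\Pr(X_j<-s)=\tfrac12e^{-\eta s/d}.$$

The regret in that round is therefore $2\min(N,N')\ge0$, where $N$ and $N'$ are independent $\mathrm{Bin}(d,q_s)$ variables. Since $\mathbb E(N-N')^2\le2dq_s$,

$$\mathbb E\big[2\min(N,N')\big]=2dq_s-\mathbb E|N-N'|\ge d\,e^{-\eta s/d}-\sqrt d\,e^{-\eta s/(2d)}.$$

Sum over $s\ge0$, using $1/x\le\sum_{s\ge0}e^{-sx}\le1+1/x$ for $x>0$. This gives

$$\lim_{T\to\infty}R_T\ge\frac{d^2}{\eta}-\sqrt d\,\Big(1+\frac{2d}{\eta}\Big)\ge\frac{d^2-3d^{3/2}}{\eta}.$$

(b) Let $W$ consist of the $0/1$ vectors with exactly $k$ ones. Choose a uniformly random sequence of distinct coordinates $i_1,\dots,i_k$. Set $\ell_t=-d\,e_{i_t}$ for $t\le k$, where $e_i$ is the $i$th unit vector, and set $\ell_t=0$ afterwards. The best action has total loss $-dk$.

In round $t\le k$, given the past and the two probes, $i_t$ is uniform on at least $4k$ coordinates. The probes have at most $2k$ ones between them, so the learner's expected loss in that round is at least $-d/2$. The regret averaged over sequences is thus at least $dk/2$, and some fixed sequence gives at least this much. ∎

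By (a), the bound $d^2/\eta$ is exact for LwC up to a factor $1-O(d^{-1/2})$, already in the setting of [1]. By (b), no algorithm beats the order $d^2$ under the hypotheses of Theorem 1. We do not determine the best dependence on $d$ over all algorithms when losses are restricted to $[-1,1]^d$.

## 5. Incorrect answers

Now suppose that up to $K$ of the answers are wrong, where $K$ is known. The modified algorithm of [1] draws its probes as before. After hearing the answer, it tosses an independent coin. With probability $\theta$ it follows the answer, and otherwise it plays the first probe.

Theorem 6 of [1] bounds the regret of this algorithm by $O(d^2\ln d\,\sqrt{K+1})$, using a second reverse prophet inequality. Here it suffices to change the weight in (1).

**Theorem 3.** *Let $W$ and the losses be as in Theorem 1. Let $0<\theta\le1$ and $0<\eta\le0.4\,\theta$. Then the modified algorithm satisfies*

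$$R_T\le\frac{d^2}{\eta}+2d\theta K.$$

*In particular, $\theta=\sqrt{d/\max(d,K)}$ and $\eta=0.4\,\theta$ give $R_T\le4.5\,d^{3/2}\sqrt{\max(d,K)}$.*

*Proof.* Keep the notation of Section 2. By convexity of the exponential,

$$|r-1|\le e^{0.4\theta}-1\le\theta\,(e^{0.4}-1)\le\theta/2.$$

So $\lambda=\frac12+(r-1)/\theta$ lies in $[0,1]$, has mean $\frac12$, and is independent of $B$. Hence

$$\mathbb E\min(A,B)\le\mathbb E\big[\lambda A+(1-\lambda)B\big]=\mathbb EA+\frac{\mathbb E[rA]-\mathbb EA}{\theta}.$$

If all answers were correct, the expected loss in round $t$ would therefore be

$$(1-\theta)\,\mathbb EA+\theta\,\mathbb E\min(A,B)\le\mathbb E[rA].$$

Section 2 shows that these upper bounds sum to at most $\varphi(L_T)+d^2/\eta$.

A wrong answer does not affect later probes. It is followed with probability $\theta$, and then it adds $|A-B|\le2d$ to the loss. The wrong answers thus add at most $2d\theta K$ in expectation.

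For the stated parameters, $d^2/\eta=2.5\,d^{3/2}\sqrt{\max(d,K)}$ and $2d\theta K\le2\,d^{3/2}\sqrt{\max(d,K)}$. ∎

The parameters of [1], $\theta=1/\sqrt{K+1}$ and $\eta=\theta/5$, are also covered. They give $R_T\le7d^2\sqrt{K+1}$.
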